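\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\ }

\title{When Does Weaker Correlation Enlarge Teams?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Libgober} studies an organization whose tasks follow a Gaussian process and whose headquarters has limited attention. His main comparative static signs the effect on team size of a marginal change in one eigenvalue of the covariance. I give a necessary and sufficient condition for one environment to yield larger teams than another at every attention budget, with no restriction on the eigenfunctions or on the size of the change. I then ask whether weaker correlation between all pairs of tasks enlarges teams. Under a richness condition, an environment has larger teams than every more correlated one exactly when its forecasts put no negative weight on any task. For Gauss--Markov environments this holds up to an explicit budget and fails at every higher one. The prediction does hold at all budgets when correlation is weakened by a fixed rule, and it holds up to a factor $\sqrt8$ for convex correlation functions. When teams may differ across locations, the optimal design is unique and the main comparative statics carry over to average team size.

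\medskip\noindent\textsc{Keywords.} Team size, rational inattention, horizontal complexity, total positivity.
\end{abstract}

\section{Introduction}

\begin{quote}\footnotesize
\dots a wealth of information creates a poverty of attention\dots

---Herbert Simon, ``Designing Organizations for an Information-Rich World,'' 1971.
\end{quote}

This paper asks which changes in its environment lead an organization to form larger teams. I work in the model of \citet{Libgober}. The ideal actions for a continuum of tasks follow a Gaussian process, and headquarters has a fixed budget of attention. Larger teams leave it fewer units to track but make adaptation more costly for each worker. An environment is called more \emph{horizontally complex} when tasks at a given distance are less correlated.

Think of a retailer with stores along a highway. Suppose demand at each store comes to reveal less about demand at the others. Reports to headquarters then lose value, and one expects the firm to put more stores under each manager. The statement one would like to prove is that weaker correlation between every pair of tasks always enlarges teams.

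The main comparative static in \citet[Theorem 2]{Libgober} concerns a narrower experiment. It signs the derivative of team size with respect to one eigenvalue of the covariance operator, with all eigenfunctions fixed and all teams of equal size. A change in correlation need not be small, and it typically moves every eigenvalue and eigenfunction. I remove these restrictions and determine when the statement about correlation is true.

Theorem \ref{thm:rank} compares two arbitrary environments. One has larger teams at every budget if and only if a single stochastic dominance relation holds between their normalized spectra. This relation is strictly weaker than majorization. Proposition \ref{prop:line} extends the marginal formula to every direction of change and shows that team size is single-peaked along every line.

The central results concern correlation itself. Headquarters' forecast for a task is, on average, a weighted sum of the states of all tasks. Theorem \ref{thm:sign} shows that the desired statement holds exactly when these weights are nonnegative, under a richness condition for the ``only if'' part. Theorem \ref{thm:threshold} locates the boundary for a class that contains the Gauss--Markov processes. The statement is true up to an explicit budget, reached before headquarters attends to a third principal component, and false at every higher budget. For the Ornstein--Uhlenbeck process the boundary is the same even if one compares only correlation functions that are convex and decreasing in distance. It follows that the statement has counterexamples at every positive budget.

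Two versions of the statement survive at all budgets. If the new correlation between two tasks is a fixed function of their locations and their old correlation, valid in all environments, then it always enlarges teams if and only if it always weakens correlation (Theorem \ref{thm:rule}). And if correlation is convex and decreasing in distance, no strengthening of it multiplies team size by more than $\sqrt8$ (Proposition \ref{prop:bound}).

Finally, I let team size vary across locations. The resulting problem is convex in the logarithms of team sizes. Its solution is unique, and the comparative statics in attention and in the covariance hold for average team size, although they can fail location by location (Theorem \ref{thm:unequal}).

\section{Literature}

The model and its reduction to water-filling are due to \citet{Libgober}, who builds on the tradeoff between adaptation and coordination in \citet{DS} and on the Gaussian landscapes of \citet{Callander}. His Proposition 2 extends the marginal formula to simultaneous changes in the eigenvalues, still with fixed eigenfunctions. From it he derives a single-crossing condition that is sufficient for teams to grow at all budgets. \citet{DGS} and \citet{Perry} study other ways in which scarce attention shapes organizations.

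The solution of the attention problem goes back to \citet{Kolmogorov}; see \citet{CT} and, in economics, \citet{KM}. \citet{Chen} examine how correlation affects Gaussian rate-distortion functions under componentwise constraints, for finite hierarchical covariance matrices. The order in Theorem \ref{thm:rank} comes from an elementary duality argument. It is an instance of stochastic dominance after adding independent noise, as studied by \citet{PST}.

The closest precedent for the failure of pairwise comparisons comes from quantum information. \citet{JS} show that the entropy of an ensemble of states can rise although all pairwise overlaps rise. They also note that this cannot happen when the two Gram matrices differ by a positive semidefinite entrywise multiplier. The underlying majorization inequality is due to \citet{BS}, and \citet{Chefles} applies it to ensembles. Lemma \ref{lem:schur} is its operator version. These papers do not treat the attention problem or thresholds in the budget.

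Three further ideas are borrowed. The proof of Theorem \ref{thm:threshold} uses the oscillation theory of \citet{Kellogg} and \citet{GK}, and a test function in the spirit of Korovkin's work on positive operators. Theorem \ref{thm:rule} uses the theorem of \citet{Schoenberg} with kernels as coefficients, as in \citet{BP}. The convexity in Theorem \ref{thm:unequal} is a relative of the log-convexity of the spectral radius in \citet{Kingman}.

\section{Model}

\runin{Setting} The task at $x\in[0,1]$ has state $W(x)$, where $W$ is a mean-zero Gaussian process with covariance $C$. An \emph{environment} is a nonzero, continuous, positive semidefinite kernel $C$; finite rank is allowed. I also write $C$ for the integral operator on $L^2[0,1]$. Its eigenvalues are $\lambda_1\ge\lambda_2\ge\cdots\ge0$, with orthonormal eigenfunctions (\emph{modes}) $\phi_i$. With $\sigma^2(x)=C(x,x)$, Mercer's theorem gives $\tr C=\int\sigma^2=\sum_i\lambda_i$. The kernel $a(x)b(y)$ is written $a\otimes b$.

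A \emph{correlation kernel} is an environment with $\sigma^2\equiv1$. I call $\tilde C$ \emph{more correlated} than $C$ if the two have the same variances and $\tilde C(x,y)\ge C(x,y)$ for all $x,y$.

\runin{Adaptation Loss} In teams of size $k\ge1$, the worker at $x$ chooses $a$ to minimize $f(k)[a^2+(a-W(x))^2]$. She picks $W(x)/2$, so total expected adaptation loss is $f(k)\tr C/2$. Throughout, $f$ is convex and differentiable, with $f(1)=1$ and $f'(1)>0$. The leading case is $f(k)=1+\beta(k-1)$.

\runin{Coordination Loss} Teams are indexed by $u\in[0,1/k]$, and team $u$ has state $W(ku)/2$. Headquarters may observe any signal whose mutual information with these states is at most $\rho>0$. It loses the integral over teams of its squared forecast error. By \citet[Proposition 1 and its proof]{Libgober}, the least expected loss is $D(C,\rho)/(4k)$, where
\begin{equation}\label{eq:water}
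D(C,\rho)=\sum_i\min\{\lambda_i,\mu\},\qquad \frac12\sum_i\log^+\frac{\lambda_i}{\mu}=\rho .
\end{equation}
The second equation defines the \emph{water level} $\mu\in(0,\lambda_1)$. Mode $i$ is \emph{active} if $\lambda_i>\mu$. The optimal signal consists of independent Gaussian signals about the active modes, each leaving posterior variance $\mu$.

\runin{Team Size} Let $R(C,\rho)=D(C,\rho)/\tr C$ be the \emph{residual share}. The organization minimizes $R/(4k)+f(k)/2$, so it chooses $k^*(C,\rho)=\kappa(R(C,\rho))$. Here $\kappa(R)=1$ if $R\le2f'(1)$, and otherwise $\kappa(R)$ is the root of $2k^2f'(k)=R$. The function $\kappa$ is continuous, and it is strictly increasing on $[2f'(1),\infty)$.

I say that $\tilde C$ has \emph{larger teams} than $C$ at $\rho$ if $k^*(\tilde C,\rho)\ge k^*(C,\rho)$ for every $f$. Taking $f$ linear with small slope shows that this is equivalent to $R(\tilde C,\rho)\ge R(C,\rho)$. I say \emph{strictly larger} if the last inequality is strict. In that case $k^*(\tilde C,\rho)>k^*(C,\rho)$ for every $f$ with $k^*(\tilde C,\rho)>1$.

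\subsection{Warm-Up: One Active Mode}

If only the first mode is active, then $R=1-(1-e^{-2\rho})\lambda_1/\tr C$. For nonnegative kernels, the Rayleigh quotient is maximized at a nonnegative function, so lowering correlations lowers $\lambda_1$. Weaker correlation therefore enlarges teams as long as both environments have one active mode. The question is how far this reasoning extends.

\section{Using Duality to Compare Attention Problems}

Formula \eqref{eq:water} is awkward for comparisons because the modes move with $C$. It helps to write $D$ as an optimum over a set that does not depend on $C$. Let $\mathcal M_\rho$ be the set of positive semidefinite finite-rank operators whose eigenvalues $m_i$ satisfy $m_i<1$ and $-\frac12\sum_i\log(1-m_i)\le\rho$. One member is the \emph{attention kernel} of $C$,
\begin{equation}\label{eq:M}
M(x,y)=\sum_{i:\lambda_i>\mu}\Big(1-\frac{\mu}{\lambda_i}\Big)\phi_i(x)\phi_i(y).
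\end{equation}
Averaged over signal noise, headquarters' forecast of $W(x)$ is $\int M(x,y)W(y)\,dy$. Thus $M(x,y)$ is the weight that the forecast for task $x$ puts on task $y$. Define also the \emph{tails} $T_n(C)=\sum_{i>n}\lambda_i$ and the functions
\[
g_\nu(\lambda)=\begin{cases}\lambda&\lambda\le\nu,\\ \nu+\nu\log(\lambda/\nu)&\lambda>\nu.\end{cases}
\]

\begin{lemma}\label{lem:dual}
Let $C$ and $\tilde C$ be nonzero positive semidefinite trace-class operators.
\begin{enumerate}
\item[(a)] $\displaystyle D(C,\rho)=\min_{N\in\mathcal M_\rho}\tr[(I-N)C]=\max_{\nu>0}\Big[\sum_ig_\nu(\lambda_i)-2\nu\rho\Big]$, with the optima attained at $N=M$ and $\nu=\mu$.
\item[(b)] $M$ depends continuously on $C$ in operator norm. For $\Delta=\tilde C-C$, the right derivative of $D(C+t\Delta,\rho)$ at $t=0$ is $\tr\Delta-\tr(M\Delta)$.
\item[(c)] If $T_n(\tilde C)\le c\,T_n(C)$ for all $n\ge0$, then $D(\tilde C,\rho)\le c\,D(C,\rho)$.
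\end{enumerate}
\end{lemma}

By part (a), $D$ is concave in $C$ and $1$-Lipschitz in trace norm. All proofs are in the Appendix.

\section{Complexity and Team Size}

\subsection{Comparing Arbitrary Environments}

Let $p_i=\lambda_i/\tr C$. Let $X$ be the random variable obtained by drawing mode $i$ with probability $p_i$ and recording $-\log p_i$. Define $\tilde p_i$ and $\tilde X$ from $\tilde C$ in the same way. Let $\Gamma$ be the sum of two independent unit exponential variables, independent of $X$ and $\tilde X$.

\begin{theorem}\label{thm:rank}
For any environments $C$ and $\tilde C$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\tilde C$ has larger teams than $C$ at every $\rho>0$.
\item[(b)] $\sum_ig_\nu(\tilde p_i)\ge\sum_ig_\nu(p_i)$ for every $\nu>0$.
\item[(c)] $\tilde X+\Gamma$ first-order stochastically dominates $X+\Gamma$.
\end{enumerate}
\end{theorem}

No water level has to be computed to check these conditions. By Lemma \ref{lem:dual}(c), they hold whenever $p$ majorizes $\tilde p$, that is, whenever $\tilde p$ has larger tails. This covers the single-crossing condition of \citet{Libgober}. Majorization is not necessary: the Appendix checks that $p=(0.7,0.15,0.15)$ and $\tilde p=(0.45,0.45,0.1)$ satisfy (b), although neither majorizes the other.

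At a fixed budget, the marginal formula extends to every direction and has a global consequence.

\begin{proposition}\label{prop:line}
Let $\Delta=\tilde C-C$ for two environments $C$ and $\tilde C$. Then $R(C+t\Delta,\rho)$ and $k^*(C+t\Delta,\rho)$ are quasi-concave in $t\in[0,1]$. The right derivative of the former at $t=0$ is
\begin{equation}\label{eq:deriv}
\frac1{\tr C}\sum_i\langle\phi_i,\Delta\phi_i\rangle\Big(\min\Big\{1,\frac\mu{\lambda_i}\Big\}-R(C,\rho)\Big),
\end{equation}
where the sum runs over a complete eigenbasis of $C$ and the minimum is $1$ when $\lambda_i=0$. If \eqref{eq:deriv} is negative, the residual share is strictly decreasing on all of $[0,1]$.
\end{proposition}

Taking $\Delta=\phi_i\otimes\phi_i$ gives Theorem 2 of \citet{Libgober}, with cutoff $\bar\lambda=\mu/R$. It also shows that once an eigenvalue exceeds this cutoff, no further increase in it, however large, raises team size.

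\subsection{Weaker Correlation}

Say that $C$ has \emph{local shocks} if every open subinterval of $[0,1]$ supports a continuous function $a\ge0$, $a\neq0$, such that $C-a\otimes a$ is positive semidefinite. In words, some independent part of the uncertainty is confined to that interval. Every stationary kernel with spectral density bounded below by $c(1+\omega^2)^{-m}$, $c>0$, has local shocks.\footnote{Let $a$ be a smooth bump and $F$ the spectral density. Then $|\int\hat a\,\overline{\hat u}|^2\le\int|\hat a|^2/F\cdot\int|\hat u|^2F$ for all $u$, so a small multiple of $a$ works.} This includes the Ornstein--Uhlenbeck (OU) kernel $e^{-\theta|x-y|}$ and the Mat\'ern kernels.

\begin{theorem}\label{thm:sign}
Fix $C$ and $\rho$, and let $M$ be the attention kernel.
\begin{enumerate}
\item[(a)] If $M(x,y)\ge0$ for all $x,y$, then $C$ has larger teams than every more correlated environment.
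\item[(b)] If $M$ takes a negative value and $C$ has local shocks, then arbitrarily close to $C$ there is a more correlated environment with strictly larger teams. There is also a less correlated one with strictly smaller teams.
\end{enumerate}
\end{theorem}

A negative weight means that headquarters attends to a contrast between two regions. Making those regions more alike removes variance from the contrast, and part of it moves to modes that headquarters ignores. The residual share then rises.

When do negative weights appear? Call $C$ \emph{oscillatory} if it is strictly positive and, for $n\le3$, the determinant $\det[C(x_a,y_b)]_{a,b\le n}$ is nonnegative for all $x_1<\dots<x_n$ and $y_1<\dots<y_n$ in $[0,1]$, and positive when $x=y$. The OU kernel is a classical example \citep{GK,Karlin}. Both this property and local shocks pass from it to every Gauss--Markov kernel $\sigma(x)\sigma(y)e^{-|\zeta(x)-\zeta(y)|}$ with $\sigma>0$ continuous and $\zeta$ continuous and strictly increasing. Brownian motion with a Gaussian initial value is one such process. For an oscillatory kernel, define
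\[
s=-\frac{\phi_2(0)\phi_2(1)}{\phi_1(0)\phi_1(1)},\qquad
\hat\mu=\frac{s-1}{s/\lambda_2-1/\lambda_1},\qquad
\hat\rho=\frac12\log\frac{\lambda_1\lambda_2}{\hat\mu^2}.
\]

\begin{theorem}\label{thm:threshold}
Let $C$ be oscillatory.
\begin{enumerate}
\item[(a)] The quantities above are well defined, $\lambda_3<\hat\mu<\lambda_2$, and $M\ge0$ if and only if $\rho\le\hat\rho$. Hence, if $C$ has local shocks, it has larger teams than every more correlated environment if and only if $\rho\le\hat\rho$.
\item[(b)] Let $C(x,y)=e^{-\theta|x-y|}$. For every $\rho>\hat\rho$ there is a convex decreasing correlation function $r(h)\ge e^{-\theta h}$ such that $r(|x-y|)$ has strictly larger teams than $C$. Moreover, $\hat\rho<\log(1+9\pi^2/\theta^2)$.
\end{enumerate}
\end{theorem}

For $\theta=1$ the threshold is about $1.34$ nats, or just under two bits. Since $\hat\rho\to0$ as $\theta\to\infty$, part (b) has the following consequence. \emph{At every budget $\rho>0$ there are two stationary environments, both with positive, convex, decreasing correlation functions, such that the one with weaker correlation has strictly smaller teams.}

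\subsection{What Holds at Every Budget}

The counterexamples are tailored to a particular environment. Ways of weakening correlation that apply to all environments behave well. Write $C\circ K$ for the pointwise product of two kernels.

\begin{lemma}\label{lem:schur}
Let $C$ be an environment and $K$ a correlation kernel. Then $C\circ K$ has larger teams than $C$ at every $\rho$. It has strictly larger teams if $C$ has infinite rank and $K$ is strictly positive definite.
\end{lemma}

For example, the residual share under $e^{-\theta|x-y|^\alpha}$, $0<\alpha\le2$, is strictly increasing in $\theta$ at every budget.

A \emph{rule} is a continuous function $\psi:[0,1]^2\times[-1,1]\to\mathbb R$ such that $\psi[C](x,y)=\psi(x,y,C(x,y))$ is a correlation kernel whenever $C$ is. A rule may treat different pairs of tasks differently, and it may be nonlinear in their correlation.

\begin{theorem}\label{thm:rule}
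Fix any $\rho>0$. For a rule $\psi$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\psi[C]$ has larger teams than $C$ at $\rho$ for every correlation kernel $C$.
\item[(b)] $|\psi(x,y,r)|\le|r|$ for all $x,y,r$.
\item[(c)] $\psi(x,y,0)=0$ for all $x,y$.
\end{enumerate}
\end{theorem}

For rules, then, weakening correlation and enlarging teams are the same property. Outside that class, one can still ask how large a reversal can be.

\begin{proposition}\label{prop:bound}
Let $C(x,y)=r(|x-y|)$ be a correlation kernel with $r$ convex and nonincreasing. For every more correlated $\tilde C$, stationary or not, and all $\rho$ and $f$,
\[
R(\tilde C,\rho)\le8\,R(C,\rho)\qquad\text{and}\qquad k^*(\tilde C,\rho)\le\sqrt8\,k^*(C,\rho).
\]
If $r$ is a mixture of the functions $e^{-\theta h}$, $\theta\ge0$, then $8$ can be replaced by $3$. Without convexity no constant works, even for positive decreasing $r$.
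\end{proposition}

\section{Other Organizational Margins: Unequal Teams}

I now drop the requirement that all teams have the same size. In this section, all environments have $\sigma^2(x)>0$ for every $x$. A \emph{design} is a bounded measurable function $k:[0,1]\to[1,\infty)$. Task $x$ belongs to the team with index $u(x)=\int_0^xdy/k(y)$, whose state is $W(x)/2$. After a change of variables, the covariance operator of the team states is unitarily equivalent to $C_k/4$, where $C_k(x,y)=C(x,y)/\sqrt{k(x)k(y)}$. The organization therefore minimizes
\[
L_C(k)=\frac14D(C_k,\rho)+\frac12\int_0^1\sigma^2(x)f(k(x))\,dx .
\]
Constant designs give back the original model. Let $V(C)=\inf_kL_C(k)$. Given a design, let $R(x)$ be the posterior variance of $W(x)$ under the water-filling signal, divided by $\sigma^2(x)$.

Put $\Phi(k)=f(k)+kf'(k)$, which is continuous and strictly increasing. Define the \emph{average team size} $\bar k$ of the optimal design by
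\[
\Phi(\bar k)=\frac{\int\sigma^2\,\Phi(k)}{\int\sigma^2}.
\]
For linear $f$, this is the ordinary mean of $k(x)$, weighted by variance. Call the optimum \emph{interior} if $R(x)\ge2f'(1)$ for all $x$, so that the constraint $k\ge1$ does not bind.

\begin{theorem}\label{thm:unequal}
The loss $L_C$ is strictly convex in $\log k$. There is an optimal design, unique up to null sets. It is continuous and satisfies $k(x)=\kappa(R(x))$, and it is interior whenever $2f'(1)\le e^{-2\rho}$. Among environments and budgets with interior optima:
\begin{enumerate}
\item[(a)] $\bar k$ is strictly decreasing in $\rho$ and quasi-concave in $C$.
\item[(b)] $\bar k$ weakly rises when $C$ is replaced by $C\circ K$ for a correlation kernel $K$, and hence under every rule that weakens correlation.
\item[(c)] Let $k$ be optimal for $C$, let $M$ be the attention kernel of $C_k$, and let $\Delta=\tilde C-C$. The right derivative of $\Phi(\bar k)$ along $C+t\Delta$ at $t=0$ is
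\[
\frac{2}{\tr C}\Big[\frac14\tr[(I-M)\Delta_k]+\frac12\int\Delta(x,x)f(k(x))\,dx-\frac{V(C)}{\tr C}\tr\Delta\Big].
\]
\item[(d)] Both parts of Theorem \ref{thm:sign} hold for $\bar k$, with $M$ as in (c).
\end{enumerate}
\end{theorem}

Parts (a) and (c) are the counterparts of Theorems 1 and 2 of \citet{Libgober} without equal teams. Averaging is necessary: the Appendix gives an example in which more attention enlarges the teams on an interval of tasks.

Uniqueness has two further uses. If $C(x,y)$ is a $1$-periodic function of $x-y$, the optimal design is invariant under rotations and hence constant. Equal teams are then a conclusion and need not be assumed. Also, Proposition 8 of \citet{Libgober} assumes that two identical merged divisions have a symmetric optimum, because their loss need not be convex in $(k_A,k_B)$. The convexity proof below does not use the shape of the task space. That loss is therefore strictly convex in $(\log k_A,\log k_B)$, and the assumption is automatically satisfied.

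\section{Conclusion}

Whether weaker correlation enlarges teams depends on how headquarters forecasts. When all forecast weights are nonnegative, the natural prediction is right. In Gauss--Markov environments this is the case only up to an explicit budget. Beyond it, one needs to know more about the change, for instance that it follows a fixed rule or satisfies the spectral order of Theorem \ref{thm:rank}.

Two questions remain open. I do not claim that the constants in Proposition \ref{prop:bound} are optimal. I also do not know whether some environment with local shocks, necessarily not oscillatory, has nonnegative forecast weights at every budget.

\appendix
\section{Proofs}

I use Ky Fan's inequality in two forms \citep[see][]{MOA}. If $N\succeq0$ has eigenvalues $m_1\ge m_2\ge\cdots$, then $\tr(NC)\le\sum_im_i\lambda_i$. And $T_n(C)$ is the minimum of $\tr[(I-P)C]$ over orthogonal projections $P$ of rank at most $n$.

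\begin{proof}[Proof of Lemma \ref{lem:dual}]
(a) We have $g_\nu(\lambda)=\min_{0<b\le1}(b\lambda-\nu\log b)$, with minimizer $b=\min\{1,\nu/\lambda\}$. Take $N\in\mathcal M_\rho$ with ordered eigenvalues $m_i$, and set $b_i=1-m_i$. For every $\nu>0$,
\[
\tr[(I-N)C]\ge\sum_ib_i\lambda_i\ge\sum_ig_\nu(\lambda_i)+\nu\sum_i\log b_i\ge\sum_ig_\nu(\lambda_i)-2\nu\rho .
\]
At $N=M$ and $\nu=\mu$, both ends equal $D(C,\rho)$.

(b) Each $\lambda_i$ is $1$-Lipschitz in operator norm. So $\sum_i\log^+(\lambda_i/\mu)$ is locally a finite sum, jointly continuous in $(C,\mu)$, and strictly decreasing in $\mu$ where it is positive. Hence $\mu$ is continuous in $C$. So is $M$, which is the continuous function $(1-1/z)^+$ applied to $C/\mu$. Let $M_t$ be the attention kernel of $C+t\Delta$. By (a),
\[
\tr[(I-M_t)\Delta]\le\frac{D(C+t\Delta,\rho)-D(C,\rho)}t\le\tr[(I-M)\Delta].
\]
Since $\Delta$ is trace class, the left side converges to the right side as $t\downarrow0$.

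(c) Put $b_0=0$ and $b_i=\min\{1,\mu/\lambda_i\}$, using the water level of $C$. This sequence is nondecreasing and eventually equals $1$. Summation by parts gives $D(C,\rho)=\sum_{n\ge0}(b_{n+1}-b_n)T_n(C)$. Apply (a) to $\tilde C$, taking for $N$ the operator with eigenvalues $1-b_i$ on the modes of $\tilde C$. This gives
\begin{equation}\label{eq:abel}
D(\tilde C,\rho)\le\sum_{n\ge0}(b_{n+1}-b_n)T_n(\tilde C),
\end{equation}
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Rescaling $C$ does not change $R$, so assume that both traces are $1$. Let $G(\nu)=\sum_ig_\nu(p_i)$. By Lemma \ref{lem:dual}, $R(C,\rho)=\max_\nu[G(\nu)-2\nu\rho]$, so (b) implies (a). Conversely,
\[
G(\nu)=\inf_{\rho>0}[R(C,\rho)+2\nu\rho].
\]
Indeed, ``$\le$'' follows from the same formula. If $\nu<p_1$, equality holds at the budget whose water level is $\nu$. If $\nu\ge p_1$, then $G(\nu)=1$ and we let $\rho\to0$. So (a) implies (b).

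Finally, $\Pr(\Gamma>z)=(1+z)e^{-z}$ for $z\ge0$. Therefore
\[
\Pr(X+\Gamma>-\log\nu)=\sum_ip_i\Pr\big(\Gamma>\log(p_i/\nu)\big)=G(\nu),
\]
which shows that (b) and (c) are equivalent.
\end{proof}

\noindent\emph{Example showing that majorization is not necessary.} Take $p=(0.7,0.15,0.15)$ and $\tilde p=(0.45,0.45,0.1)$. The first tails are $0.3<0.55$ and the second are $0.15>0.1$. Since $g_\nu(\lambda)=\nu\int_\nu^\infty\min\{\lambda,z\}z^{-2}dz$, condition (b) asks that $\int_\nu^\infty d(z)z^{-2}dz\ge0$, where $d(z)=\sum_i(\min\{\tilde p_i,z\}-\min\{p_i,z\})$. Here $d\le0$ for $z\le0.2$ and $d\ge0$ for $z\ge0.2$. So it suffices to check small $\nu$. For $\nu\le0.1$ the integral is $\log(\prod\tilde p_i/\prod p_i)=\log(9/7)>0$.

\begin{proof}[Proof of Proposition \ref{prop:line}]
The residual share is a concave function of $t$ divided by a positive affine one, so it is quasi-concave. The same holds after composing with the nondecreasing function $\kappa$. By Lemma \ref{lem:dual}(b), the derivative is $\tr[(I-M-RI)\Delta]/\tr C$, which is \eqref{eq:deriv}.

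Write $R_t$ for the residual share at $t$, and let $H_c(t)=D(C+t\Delta,\rho)-c\tr(C+t\Delta)$, which is concave. If \eqref{eq:deriv} is negative, then $H_{R_0}$ vanishes at $0$ with negative slope, so $R_t<R_0$ for all $t>0$. For $t_1>0$, the function $H_{R_{t_1}}$ is then positive at $0$ and zero at $t_1$. It is therefore negative beyond $t_1$, which says that $R_t<R_{t_1}$ for $t>t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
(a) Let $\tilde C$ be more correlated than $C$. The traces agree, so Lemma \ref{lem:dual}(a) gives
\[
D(\tilde C,\rho)\le\tr[(I-M)\tilde C]=D(C,\rho)-\iint M(x,y)\,(\tilde C-C)(x,y)\,dx\,dy\le D(C,\rho).
\]

(b) The kernel $M$ is continuous and nonnegative on the diagonal. So it is negative on $J_1\times J_2$ for some disjoint open intervals $J_1$ and $J_2$. Take local shocks $a$ and $b$ supported in them, and put $\Delta=a\otimes b+b\otimes a$. Then $\Delta\ge0$, $\Delta(x,x)=0$ and $\tr(M\Delta)<0$. For $0\le t\le1/2$,
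\[
C\pm t\Delta=(1-2t)C+t(C-a\otimes a)+t(C-b\otimes b)+t(a\pm b)\otimes(a\pm b)
\]
is positive semidefinite. By Lemma \ref{lem:dual}(b), $D(C+t\Delta,\rho)>D(C,\rho)>D(C-t\Delta,\rho)$ for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
A $3\times3$ principal minor of $C$ is positive, so $\lambda_3>0$. Let $E_n$ be the span of $\phi_1,\dots,\phi_n$.

\medskip\noindent\emph{Step 1: for $n\le3$, a nonzero element of $E_n$ has at most $n-1$ zeros in $[0,1]$.} This is Kellogg's argument, which I repeat in order to cover the endpoints. Consider the kernel $C_{[n]}(x,y)=\det[C(x_a,y_b)]$ on the convex set $\{0\le x_1<\dots<x_n\le1\}$. By Mercer's theorem and the Cauchy--Binet formula, its largest eigenvalue is $\lambda_1\cdots\lambda_n$, with eigenfunction $\Psi(x)=\det[\phi_a(x_b)]$. Since $C_{[n]}\ge0$, the function $|\Psi|$ also maximizes the Rayleigh quotient. Hence
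\[
\lambda_1\cdots\lambda_n|\Psi(x)|=\int C_{[n]}(x,y)|\Psi(y)|\,dy,
\]
and by continuity this holds at every $x$. If $\Psi(x)=0$, then $\Psi$ vanishes near $x$, because $C_{[n]}(x,x)>0$. The zero set of $\Psi$ is thus open and closed, and so it is empty. This proves the claim.

In particular, we may take $\phi_1>0$. Also $\lambda_1>\lambda_2$, since otherwise $\phi_2$ would have no zeros either and could not be orthogonal to $\phi_1$. The ratio $\chi=\phi_2/\phi_1$ is injective by the case $n=2$, hence strictly monotone, and it changes sign. Thus $\min_{x,y}\chi(x)\chi(y)=\chi(0)\chi(1)=-s<0$.

\medskip\noindent\emph{Step 2: if $\mu\le\lambda_3$, then $M(0,\cdot)$ takes a negative value.} For such $\mu$, \eqref{eq:M} gives
\begin{equation}\label{eq:repro}
Mq=q-\mu\,C^{-1}q\qquad\text{for all }q\in E_3,
\end{equation}
where $C^{-1}$ is the inverse of $C$ on $E_3$. As $E_3$ has dimension three, it contains some $\eta\ne0$ with $\eta(0)=0$ and $(C\eta)(0)=0$. Put $q=C\eta$.

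Since $\int C(0,y)\eta(y)\,dy=0$, the function $\eta$ changes sign. By Step 1 it does so at exactly one point $y_0\in(0,1)$, say from negative to positive. Nonnegativity of the $2\times2$ minors means that $C(x,y)/C(0,y)$ is nondecreasing in $y$. Hence
\[
q(x)=\int_0^1\Big[\frac{C(x,y)}{C(0,y)}-\frac{C(x,y_0)}{C(0,y_0)}\Big]C(0,y)\,\eta(y)\,dy\ge0 .
\]
By Step 1, $q>0$ except at two points at most. But \eqref{eq:repro} gives $\int M(0,y)q(y)\,dy=0$. If $M(0,\cdot)$ were nonnegative, it would vanish identically. This contradicts $\int M(0,y)\phi_1(y)\,dy=(1-\mu/\lambda_1)\phi_1(0)>0$.

\medskip\noindent\emph{Step 3: the threshold.} If $\mu\ge\lambda_2$, then $M$ is a positive multiple of $\phi_1\otimes\phi_1$. If $\lambda_3\le\mu\le\lambda_2$, then
\[
\min_{x,y}\frac{M(x,y)}{\phi_1(x)\phi_1(y)}=\frac{M(0,1)}{\phi_1(0)\phi_1(1)}=\Big(1-\frac\mu{\lambda_1}\Big)-s\Big(1-\frac\mu{\lambda_2}\Big).
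\]
The right side is affine in $\mu$. It is positive at $\lambda_2$, and by Step 2 it is negative at $\lambda_3$. So it has a single root, which is $\hat\mu$ and lies in $(\lambda_3,\lambda_2)$. Together with Step 2, this shows that $M\ge0$ if and only if $\mu\ge\hat\mu$. The water level is strictly decreasing in $\rho$ and equals $\hat\mu$ at $\hat\rho$. With Theorem \ref{thm:sign}, this proves (a).

\medskip\noindent\emph{Step 4: stationary comparisons.} Let $C$ be the OU kernel. Differentiating the eigenvalue equation twice gives the standard description
\[
\phi_i''=-\omega_i^2\phi_i,\qquad\phi_i'(0)=\theta\phi_i(0),\qquad\phi_i'(1)=-\theta\phi_i(1),\qquad\lambda_i=\frac{2\theta}{\theta^2+\omega_i^2},
\]
where $\omega_i\in((i-1)\pi,i\pi)$ solves $\omega+2\arctan(\omega/\theta)=i\pi$. Also $\phi_i(1-x)=\varepsilon_i\phi_i(x)$ with $\varepsilon_i=\pm1$. In particular, $\hat\rho<\log(\lambda_1/\lambda_3)<\log(1+9\pi^2/\theta^2)$.

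Define $\bar M(h)=\int_0^{1-h}M(x,x+h)\,dx$. I claim that $\bar M$ takes a negative value whenever $\rho>\hat\rho$. If $\lambda_3\le\mu<\hat\mu$, then $M(0,1)<0$ by Step 3, so $\bar M(h)<0$ for $h$ just below $1$. Now let $\mu<\lambda_3$, and suppose that $\bar M\ge0$ on $[0,1]$.

Write $\phi_i=\phi_i(0)u_i$, where $u_i(t)=\cos\omega_it+(\theta/\omega_i)\sin\omega_it$. Each $u=u_i$ satisfies
\begin{equation}\label{eq:conv}
2\int_0^zu(t)u(z-t)\,dt=z\,u(z)+\int_0^z(1+\theta t)u(t)\,dt .
\end{equation}
To check this, note that the Laplace transform of $u$ is $U(\xi)=(\xi+\theta)/(\xi^2+\omega_i^2)$. The transform of the right side is $[U-(\xi+\theta)U']/\xi$, which equals $2U^2$.

Let $c_i=(1-\mu/\lambda_i)^+\varepsilon_i\phi_i(0)^2$ and $m(t)=M(1,t)$. Then
\[
m=\sum_ic_iu_i,\qquad\bar M(1-z)=\sum_ic_i\int_0^zu_i(t)u_i(z-t)\,dt .
\]
Put $Y(z)=\int_0^z(1+\theta t)m(t)\,dt$. By \eqref{eq:conv}, $2\bar M(1-z)=z\,m(z)+Y(z)$. Therefore
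\[
\big(ze^{\theta z}Y(z)\big)'=2e^{\theta z}(1+\theta z)\bar M(1-z)\ge0,
\]
and so $Y\ge0$ on $[0,1]$.

Choose $q\ne0$ in $E_3$ with $q(1)=q''(1)=0$. On $E_3$ we have $2\theta C^{-1}q=\theta^2q-q''$, so \eqref{eq:repro} gives $\int mq=0$. Let $w(t)=(1+\theta t)q'(t)-\theta q(t)$. The boundary conditions give $w(0)=w(1)=0$, and $w'=(1+\theta t)q''$. The function $q''$ is a nonzero element of $E_3$ that vanishes at $1$, so it has at most one zero in $(0,1)$. By Rolle's theorem, $w$ has no zero in $(0,1)$. Integrating by parts, with $Y(0)=q(1)=0$,
\[
0=\int_0^1mq=\int_0^1Y'(t)\frac{q(t)}{1+\theta t}\,dt=-\int_0^1\frac{Y(t)w(t)}{(1+\theta t)^2}\,dt .
\]
Hence $Y\equiv0$ and $m\equiv0$. This contradicts $\int m\phi_1=(1-\mu/\lambda_1)\phi_1(1)>0$, and the claim follows.

Take a smooth $\delta\ge0$, $\delta\ne0$, with compact support in $\{h\in(0,1):\bar M(h)<0\}$. For small $t>0$, the function $r(h)=e^{-\theta h}+t\delta(h)$ is convex on $[0,\infty)$ and decreases to $0$. By the criterion of \citet{Polya}, any such function with $r(0)=1$ is a correlation function. The kernel $\Delta=\delta(|x-y|)$ has zero diagonal and $\tr(M\Delta)=2\int\delta\bar M<0$. Lemma \ref{lem:dual}(b) shows that the residual share strictly rises for small $t$.
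\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:schur}]
By Mercer's theorem, $K=\sum_je_j\otimes e_j$ with $\sum_je_j^2\equiv1$. Viewing the $e_j$ as multiplication operators, $C\circ K=\sum_je_jCe_j$, and its trace is $\tr C$. Let $P$ project onto the first $n\ge1$ modes of $C\circ K$, and let $N=\sum_je_jPe_j$. Then $0\preceq N\preceq I$ and $\tr N=n$. Summing over a complete eigenbasis of $C$,
\begin{equation}\label{eq:fan}
\tr[P(C\circ K)]=\tr(NC)=n\lambda_n+\sum_i(\lambda_i-\lambda_n)\langle\phi_i,N\phi_i\rangle\le\sum_{i\le n}\lambda_i .
\end{equation}
Thus $T_n(C)\le T_n(C\circ K)$ for all $n$, and Lemma \ref{lem:dual}(c) gives the first claim.

For the second, let $n$ be the number of active modes of $C\circ K$, and let $\varphi$ be its first mode. Since $\lambda_n>0$, equality in \eqref{eq:fan} would force $N$ to vanish on a subspace of finite codimension. But $N\succeq(\varphi\otimes\varphi)\circ K$. This kernel has infinite rank, because $K$ is strictly positive definite and $\varphi\neq0$ on some interval. So $T_n(C)<T_n(C\circ K)$. Now use \eqref{eq:abel} with $C\circ K$ in the role of $C$ and $C$ in the role of $\tilde C$. There $b_{n+1}>b_n$, so $D(C,\rho)<D(C\circ K,\rho)$.
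\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rule}]
I use the following theorem of \citet{Schoenberg}. Let $F$ be continuous on $[-1,1]$, and suppose that $[F(\langle v_i,v_j\rangle)]$ is positive semidefinite for all finite families of unit vectors in all dimensions. Then $F(r)=\sum_{n\ge0}a_nr^n$ with $a_n\ge0$ and $\sum_na_n<\infty$.

Given distinct $x_1,\dots,x_m$ and unit vectors $v_1,\dots,v_m$, there is a continuous path $v(x)$ on a unit sphere with $v(x_a)=v_a$. Applying the rule to $\langle v(x),v(y)\rangle$ shows that $[\psi(x_a,x_b,\langle v_a,v_b\rangle)]$ is positive semidefinite. By continuity, this remains true when the $x_a$ repeat. Now fix points $x_a$ and reals $c_a$. Using all pairs $(x_a,v_i)$ shows that $F(r)=\sum_{a,b}c_ac_b\psi(x_a,x_b,r)$ satisfies Schoenberg's hypothesis. By polarization and the uniqueness of power series coefficients,
\[
\psi(x,y,r)=\sum_{n\ge0}K_n(x,y)\,r^n,
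\]
where each $K_n$ is positive semidefinite and $\sum_nK_n(x,x)=\psi(x,x,1)=1$. By Cauchy--Schwarz, $\sum_n|K_n(x,y)|\le1$. Condition (c) says that $K_0=0$, so it is equivalent to (b).

Suppose $K_0=0$. Then $\psi[C]=C\circ K$, where $K(x,y)=\sum_{n\ge1}K_n(x,y)C(x,y)^{n-1}$. This kernel is positive semidefinite by the Schur product theorem, and $K(x,x)=1$. Near the diagonal it equals $\psi[C]/C$, so it is continuous there. A positive semidefinite kernel that is continuous at the diagonal is continuous everywhere. Lemma \ref{lem:schur} now gives (a).

Suppose instead that $K_0\ne0$, and let $C_\theta=e^{-\theta|x-y|}$ with $\theta\to\infty$. By bounded convergence, $C_\theta\to0$ and $\psi[C_\theta]\to K_0$ in Hilbert--Schmidt norm. Every member of $\mathcal M_\rho$ has trace at most $2\rho$. So Lemma \ref{lem:dual}(a) gives
\[
1-R(C_\theta,\rho)\le2\rho\|C_\theta\|\to0,\qquad1-R(\psi[C_\theta],\rho)\ge(1-e^{-2\rho})\|\psi[C_\theta]\|\to(1-e^{-2\rho})\|K_0\|>0 .
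\]
Thus (a) fails for large $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Let $v=1-r$, which is concave and nondecreasing with $v(0)=0$. Both traces equal $1$. By Lemma \ref{lem:dual}(c), it suffices to compare tails for $n\ge1$.

\emph{Upper bound.} Let $P$ project onto functions that are constant on each of $n$ equal cells. Let $x$ and $y$ be independent uniform points of a uniformly chosen cell, so that $\mathbb E|x-y|=1/(3n)$. By Jensen's inequality,
\[
T_n(\tilde C)\le\tr[(I-P)\tilde C]=\mathbb E[1-\tilde C(x,y)]\le\mathbb E\,v(|x-y|)\le v\big(\tfrac1{3n}\big).
\]

\emph{Lower bound.} Regard the $W(x)$ as vectors in the Hilbert space of square-integrable random variables. Let $H$ be the span of the first $n$ Karhunen--Lo\'eve coefficients. For any integer $J$,
\begin{equation}\label{eq:grid}
T_n(C)=\int_0^1\dist(W(x),H)^2\,dx=\int_0^{1/J}\sum_{j=0}^{J-1}\dist(w_j,H)^2\,dz,\qquad w_j=W(z+j/J).
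\end{equation}
Write $r_l=r(l/J)$ and $v_1=v(1/J)$. Let $B$ be the Gram matrix of the $J-1$ increments $d_j=w_j-w_{j-1}$. Its diagonal entries are $2v_1$. Its entries at lag $l\ge1$ are $2r_l-r_{l-1}-r_{l+1}$, which are nonpositive by convexity. Their absolute values over $l=1,\dots,m$ sum to $(r_0-r_1)-(r_m-r_{m+1})\le v_1$. So every absolute row sum is at most $4v_1$, and $\|B\|\le4v_1$. Hence
\[
4\sum_j\dist(w_j,H)^2\ge\sum_j\dist(d_j,H)^2\ge\tr B-n\|B\|\ge2v_1(J-1-2n).
\]
Take $J=6n$. By \eqref{eq:grid} and the concavity of $v$,
\[
T_n(C)\ge\frac{4n-1}{12n}\,v\big(\tfrac1{6n}\big)\ge\frac18\,v\big(\tfrac1{3n}\big)\ge\frac18\,T_n(\tilde C).
\]

For $0<q<1$, the Toeplitz matrix $[q^{|i-j|}]$ has symbol $(1-q^2)/(1-2q\cos t+q^2)\ge(1-q)/2$. If $r$ is a mixture of exponentials, the Gram matrix of the $w_j$ therefore has all its eigenvalues at least $v_1/2$. The sum in \eqref{eq:grid} is then at least $(J-n)v_1/2$, and $J=3n$ gives $T_n(C)\ge v(\frac1{3n})/3$.

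\emph{Team size.} Suppose that $\tilde R\le cR$ and $\tilde k=\kappa(\tilde R)>k=\kappa(R)$. Then $2\tilde k^2f'(\tilde k)=\tilde R\le2ck^2f'(k)\le2ck^2f'(\tilde k)$, so $\tilde k\le\sqrt c\,k$.

\emph{No bound without convexity.} Let $C=\cos(x-y)$, which has rank two. The kernel $\tilde C=(1+C)/2$ is more correlated and has rank three. Splitting attention equally shows that $R(C,\rho)\le e^{-\rho}$. The arithmetic--geometric mean inequality gives $R(\tilde C,\rho)\ge3(\tilde\lambda_1\tilde\lambda_2\tilde\lambda_3)^{1/3}e^{-2\rho/3}$. So the ratio of residual shares is unbounded in $\rho$. For linear $f$ with $2\beta<R(C,\rho)$, the ratio of team sizes is its square root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unequal}]
\emph{Step 1: local team sizes.} Fix a design $k$, and let $(\lambda_i,\phi_i)$ and $\mu$ refer to $C_k$. For $\lambda_i>0$, the function $\sqrt k\,\phi_i$ is continuous. We have
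\[
\sigma^2(x)=k(x)\sum_i\lambda_i\phi_i(x)^2,\qquad\sigma^2(x)R(x)=k(x)\sum_i\min\{\lambda_i,\mu\}\phi_i(x)^2 .
\]
These sums differ in finitely many terms, so $R(x)$ is continuous. Since $\lambda_1/\mu\le e^{2\rho}$, we also have $e^{-2\rho}\le R(x)\le1$. This gives the sufficient condition for an interior optimum.

A change of design only relabels the teams, so the same signal about $W$ remains feasible. With that signal, a design $k'$ has loss
\[
\int\sigma^2(x)\Big[\frac{R(x)}{4k'(x)}+\frac{f(k'(x))}2\Big]dx,
\]
which is uniquely minimized by $k'(x)=\kappa(R(x))$. So any optimum satisfies $k(x)=\kappa(R(x))$ almost everywhere, and we may restrict attention to designs with $k\le k_0:=\kappa(1)$.

\medskip\noindent\emph{Step 2: convexity.} The operator $C_k$ has the same nonzero eigenvalues as $C^{1/2}k^{-1}C^{1/2}$. Passing to the $n$th exterior power,
\[
\prod_{i\le n}\lambda_i(C_k)=\sup_F\int_{[0,1]^n}\frac{\big|(C^{1/2})^{\otimes n}F\big|^2}{k(x_1)\cdots k(x_n)}\,dx,
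\]
where $F$ ranges over antisymmetric unit vectors of $L^2([0,1]^n)$. Let $k=\sqrt{k'k''}$, and write $\lambda_i'$ and $\lambda_i''$ for the eigenvalues of $C_{k'}$ and $C_{k''}$. By Cauchy--Schwarz, $\prod_{i\le n}\lambda_i(C_k)\le\prod_{i\le n}\sqrt{\lambda_i'\lambda_i''}$ for all $n$.

Weyl's lemma states that such product inequalities between nonincreasing nonnegative sequences $a$ and $b$ imply $\sum_ig(a_i)\le\sum_ig(b_i)$, whenever $g$ is continuous and nondecreasing, $g(0)=0$, and $g(e^t)$ is convex \citep[Chapter 5]{MOA}. The function $g_\nu(e^t)$ has derivative $\min\{e^t,\nu\}$, so it is convex. Hence
\[
\sum_ig_\nu(\lambda_i(C_k))\le\sum_ig_\nu\big(\sqrt{\lambda_i'\lambda_i''}\big)\le\frac12\sum_ig_\nu(\lambda_i')+\frac12\sum_ig_\nu(\lambda_i'').
\]
By the maximum formula in Lemma \ref{lem:dual}(a), $D(C_k,\rho)$ is midpoint convex in $\log k$. It is also continuous, since
\[
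|D(C_{k'},\rho)-D(C_{k''},\rho)|\le\big\|C^{1/2}(1/k'-1/k'')C^{1/2}\big\|_1\le\int\sigma^2\,|1/k'-1/k''| .
\]
The derivative $e^tf'(e^t)$ of $f(e^t)$ grows at rate at least $f'(1)$ on $t\ge0$. So for some $c>0$,
\[
L_C(\sqrt{k'k''})\le\tfrac12L_C(k')+\tfrac12L_C(k'')-c\,\|\log k'-\log k''\|_{L^2}^2 .
\]
Thus $L_C$ is strictly convex in $\log k$. Every minimizing sequence with values in $[1,k_0]$ is Cauchy in $L^2$, and its limit is the unique optimum.

\medskip\noindent\emph{Step 3: average team size.} At an interior optimum, $R(x)=2k(x)^2f'(k(x))$. The coordination loss is then $\frac12\int\sigma^2kf'(k)$, so
\begin{equation}\label{eq:avg}
\Phi(\bar k)=\frac{2V(C)}{\tr C}.
\end{equation}
For each design, $L_C(k)$ is strictly decreasing in $\rho$ and concave in $C$. The minimum $V$ inherits both properties, which gives (a). Since $(C\circ K)_k=C_k\circ K$, the first part of the proof of Lemma \ref{lem:schur} gives $L_{C\circ K}(k)\ge L_C(k)$ for every $k$. This proves (b).

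\medskip\noindent\emph{Step 4: the derivative.} By Lemma \ref{lem:dual}(a), $V(C)$ is the minimum over $k$ and $N\in\mathcal M_\rho$ of the linear functionals
\[
\ell_{k,N}(C)=\frac14\tr[(I-N)C_k]+\frac12\int C(x,x)f(k(x))\,dx .
\]
Let $k_t$ be optimal for $C+t\Delta$, and let $M_t$ be the corresponding attention kernel. Then
\[
\ell_{k_t,M_t}(\Delta)\le\frac{V(C+t\Delta)-V(C)}t\le\ell_{k,M}(\Delta).
\]
As $t\downarrow0$, $L_{C+t\Delta}\to L_C$ uniformly over designs with values in $[1,k_0]$. So $k_t$ is a minimizing family for $L_C$, and $k_t\to k$ in $L^2$ by Step 2. It follows that $(C+t\Delta)_{k_t}\to C_k$ and $\Delta_{k_t}\to\Delta_k$ in Hilbert--Schmidt norm. By Lemma \ref{lem:dual}(b), $M_t\to M$ in operator norm. Since $\|\Delta_{k_t}\|_1\le\|\Delta\|_1$ and $M$ has finite rank, the left side converges to the right side. With \eqref{eq:avg}, this proves (c).

For (d), suppose that $M\ge0$ and that $\tilde C$ is more correlated than $C$. Theorem \ref{thm:sign}(a), applied to $C_k$ and $\tilde C_k$, gives $V(\tilde C)\le L_{\tilde C}(k)\le L_C(k)=V(C)$. If $M$ takes a negative value, build $\Delta$ from local shocks as in the proof of Theorem \ref{thm:sign}(b). Then $\tr(M\Delta_k)<0$, and (c) applies to $\Delta$ and $-\Delta$.
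\end{proof}

\noindent\emph{Example showing that more attention can enlarge some teams.} Let $f$ be linear with $\beta<1/2$, and take
\[
C(x,y)=\sigma(x)\sigma(y)\cos\pi(x-y),\qquad\sigma^2(x)=3+\cos2\pi x+\sin4\pi x .
\]
The nonzero eigenvalues of $C_k$ are those of the $2\times2$ matrix $\int\sigma^2vv^\top/k$, where $v(x)=(\cos\pi x,\sin\pi x)^\top$. As $\rho\to0$, the optimal design converges uniformly to $k_0$, and this matrix converges to $\mathrm{diag}(7/4,5/4)/k_0$. So for small $\rho$ one mode is active, and its eigenvector has an angle $\alpha(\rho)\to0$. With $\epsilon=1-e^{-2\rho}$,
\[
k(x)=k_0\sqrt{1-\epsilon\cos^2(\pi x-\alpha)},\qquad\int_0^1\frac{\sigma^2(x)\sin(2\pi x-2\alpha)}{k(x)}\,dx=0,
\]
where the second equation is the eigenvector condition. If $\alpha$ were constant for small $\rho$, it would be $0$. Then $\int\sigma^2\sin(2\pi x)(1-\epsilon\cos^2\pi x)^{-1/2}dx$ would vanish for all small $\epsilon$. But its derivative at $\epsilon=0$ is $1/16$. So there are small budgets $\rho_0<\rho_1$ with different angles. At $x=1/2+\alpha(\rho_1)/\pi$, team size is $k_0$ under $\rho_1$ and strictly less under $\rho_0$. By continuity, the strict inequality holds on an interval.

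\begin{thebibliography}{99}\small

\bibitem[Bapat and Sunder(1985)]{BS} Bapat, R. B., and V. S. Sunder (1985): ``On Majorization and Schur Products,'' \emph{Linear Algebra and its Applications}, 72, 107--117.

\bibitem[Berg and Porcu(2017)]{BP} Berg, C., and E. Porcu (2017): ``From Schoenberg Coefficients to Schoenberg Functions,'' \emph{Constructive Approximation}, 45, 217--241.

\bibitem[Callander(2011)]{Callander} Callander, S. (2011): ``Searching and Learning by Trial and Error,'' \emph{American Economic Review}, 101, 2277--2308.

\bibitem[Chefles(2002)]{Chefles} Chefles, A. (2002): ``Quantum Operations, State Transformations and Probabilities,'' \emph{Physical Review A}, 65, 052314.

\bibitem[Chen et al.(2026)]{Chen} Chen, S., J. Gao, Y. Shi, Y. Wu, G. Caire, H. V. Poor, and W. Zhang (2026): ``On the Gaussian-Quadratic Rate-Distortion Function for Vector Sources with Individual Distortion Constraints,'' arXiv:2607.09545.

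\bibitem[Cover and Thomas(2006)]{CT} Cover, T. M., and J. A. Thomas (2006): \emph{Elements of Information Theory}, 2nd ed., Wiley.

\bibitem[Dessein et al.(2016)]{DGS} Dessein, W., A. Galeotti, and T. Santos (2016): ``Rational Inattention and Organizational Focus,'' \emph{American Economic Review}, 106, 1522--1536.

\bibitem[Dessein and Santos(2006)]{DS} Dessein, W., and T. Santos (2006): ``Adaptive Organizations,'' \emph{Journal of Political Economy}, 114, 956--995.

\bibitem[Gantmacher and Krein(2002)]{GK} Gantmacher, F. R., and M. G. Krein (2002): \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised ed., AMS Chelsea.

\bibitem[Jozsa and Schlienz(2000)]{JS} Jozsa, R., and J. Schlienz (2000): ``Distinguishability of States and von Neumann Entropy,'' \emph{Physical Review A}, 62, 012301.

\bibitem[Karlin(1968)]{Karlin} Karlin, S. (1968): \emph{Total Positivity}, Stanford University Press.

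\bibitem[Kellogg(1918)]{Kellogg} Kellogg, O. D. (1918): ``Orthogonal Function Sets Arising from Integral Equations,'' \emph{American Journal of Mathematics}, 40, 145--154.

\bibitem[Kingman(1961)]{Kingman} Kingman, J. F. C. (1961): ``A Convexity Property of Positive Matrices,'' \emph{Quarterly Journal of Mathematics}, 12, 283--284.

\bibitem[Kolmogorov(1956)]{Kolmogorov} Kolmogorov, A. N. (1956): ``On the Shannon Theory of Information Transmission in the Case of Continuous Signals,'' \emph{IRE Transactions on Information Theory}, 2, 102--108.

\bibitem[K\H{o}szegi and Mat\v{e}jka(2020)]{KM} K\H{o}szegi, B., and F. Mat\v{e}jka (2020): ``Choice Simplification: A Theory of Mental Budgeting and Naive Diversification,'' \emph{Quarterly Journal of Economics}, 135, 1153--1207.

\bibitem[Libgober(2026)]{Libgober} Libgober, J. (2026): ``Organization Design for Complex Worlds,'' arXiv:2607.16640.

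\bibitem[Marshall et al.(2011)]{MOA} Marshall, A. W., I. Olkin, and B. C. Arnold (2011): \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer.

\bibitem[Perry(2026)]{Perry} Perry, A. (2026): ``Horizontal or Vertical? Managerial Attention and Organizational Structure,'' arXiv:2609.35244.

\bibitem[P\'olya(1949)]{Polya} P\'olya, G. (1949): ``Remarks on Characteristic Functions,'' in \emph{Proceedings of the Berkeley Symposium on Mathematical Statistics and Probability}, 115--123.

\bibitem[Pomatto et al.(2020)]{PST} Pomatto, L., P. Strack, and O. Tamuz (2020): ``Stochastic Dominance under Independent Noise,'' \emph{Journal of Political Economy}, 128, 1877--1900.

\bibitem[Schoenberg(1942)]{Schoenberg} Schoenberg, I. J. (1942): ``Positive Definite Functions on Spheres,'' \emph{Duke Mathematical Journal}, 9, 96--108.

\end{thebibliography}

\end{document}
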